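\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcounter{paraga}[section]
\newcommand{\paraga}{\medskip\stepcounter{paraga}\noindent{\bf\arabic{paraga}.}\ }

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}

\title{\textbf{Effective stability of bound orbits around a Kerr black hole}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geodesic flow of a Kerr black hole is integrable, but its frequency map degenerates in the strong field region, so that convexity cannot be used to control its perturbations. We prove that for every spin $0<a<M$, the Hamiltonian is steep in the sense of Nekhoroshev at every stable bound orbit. Consequently, under any small analytic perturbation of the metric which is stationary or periodic in time, the energy, the axial angular momentum and the Carter constant are almost conserved for an exponentially long time, uniformly on compact sets of stable bound orbits. No spatial symmetry is assumed, and resonant, equatorial, spherical and polar orbits are all included. The proof combines the Ax--Schanuel theorem for periods with a study of the degenerations of the two elliptic curves given by the separation of variables.
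\end{abstract}

\section{Introduction}

\paraga Consider a test particle moving around a rotating black hole, along a timelike geodesic of the Kerr metric $g$. Carter (\cite{Car68}) discovered that this motion is integrable: the Hamiltonian $H=\frac12 g^{-1}(p,p)$ commutes with the energy $E$, the axial angular momentum $L$ and a further integral $K$. An actual black hole is never isolated, and one is led to the system
\[ H+f, \qquad |f|\leq\varepsilon\ll1, \]
where for instance $f=\frac12(\tilde g^{-1}-g^{-1})(p,p)$ for a nearby metric $\tilde g$. Examples are the ``bumpy'' black holes of \cite{VH10} and the tidally deformed ones of \cite{KC26}. In general $E$, $L$ and $K$ are no longer conserved. The problem is to know for how long they remain close to their initial values, and in particular for how long a bound particle is certain neither to fall into the hole nor to escape.

\paraga This problem has so far been approached through KAM theory. Action variables were described by Schmidt (\cite{Sch02}), and the resonances were located by Brink, Geyer and Hinderer (\cite{BGH15}). The closest mathematical results are those of Xue (\cite{Xue20a}), who applied KAM theory to stable bound orbits for perturbations which are both stationary and axisymmetric, and outlined the case without axial symmetry. With both symmetries there are only two degrees of freedom, and invariant tori confine the other solutions. Without them, the tori give no control on solutions starting near resonances, and one expects Arnold diffusion (see \cite{Xue20b} for diffusion mechanisms around black holes).

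\paraga The tool which controls all solutions is the theorem of Nekhoroshev (\cite{Nek77}, \cite{Nek79}). It requires the unperturbed Hamiltonian to be a steep function of the actions. Steepness is generic, but it is difficult to check on a given system, because the actions are transcendental functions of the integrals. It is usually obtained from convexity or quasi-convexity, as for the Toda lattice (\cite{HK09}) and for central forces (\cite{BFS18}).

For the Kerr metric, quasi-convexity would make the three orbital frequencies into local coordinates on the space of bound orbits. However Warburton, Barack and Sago (\cite{WBS13}) found, in part numerically, that the frequency map folds in the strong field region. For this reason it is pointed out in \cite{Xue20a} that even the KAM non-degeneracy condition should not be expected to hold everywhere. We know of no earlier Nekhoroshev estimate for this system.

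\paraga We show that steepness nevertheless holds without exception. Let $M$ be the mass of the black hole and $aM$ its angular momentum.

\begin{theorem}\label{intro1}
For $0<a<M$, the Kerr Hamiltonian is steep at every stable bound orbit.
\end{theorem}

This statement concerns all four degrees of freedom, so it allows for perturbations depending on time.

\begin{theorem}\label{intro2}
For $0<a<M$, every stable bound orbit is exponentially stable, in the sense of Nekhoroshev, under small analytic perturbations which are stationary or periodic in time.
\end{theorem}

The precise statements are Theorems~\ref{steep} and~\ref{stable} below.

\paraga The proof involves no computation of Hessians. By a criterion of Niederman (\cite{Nie06}), a failure of steepness produces an analytic arc in the space of the integrals along which the actions and their derivatives satisfy too many relations. The actions are periods on two elliptic curves, and the Ax--Schanuel theorem of Bakker and Tsimerman (\cite{BT}, see also \cite{BCFN}) allows us to prove that such an arc is algebraic. It can then be continued in the complex domain, far from the physical region. The poles of the radial action at the two horizons force it to reach the weak field limit, and there it contradicts the relativistic advance of the periastron.

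\section{Main results}

\paraga We fix $0<a<M$ and set $\Delta=r^2-2Mr+a^2$. Its roots satisfy $0<r_-<a<M<r_+$. In Boyer--Lindquist coordinates $(t,r,\theta,\varphi)$, with $E=-p_t$ and $L=p_\varphi$, the Hamiltonian is given by
\[ 2(r^2+a^2\cos^2\theta)H=\Delta p_r^2-\frac{(E(r^2+a^2)-aL)^2}{\Delta}+p_\theta^2+\Big(\frac{L}{\sin\theta}-aE\sin\theta\Big)^2. \]
We write $\mu^2=-2H$. The Carter constant is
\[ K=p_\theta^2+\Big(\frac{L}{\sin\theta}-aE\sin\theta\Big)^2+\mu^2a^2\cos^2\theta. \]
The functions $H,E,L,K$ commute, and they are analytic for $r>r_+$, including on the axis. With $x=a\cos\theta$ and $\Phi=a^2E-aL$, we have $\Delta^2p_r^2=R(r)$ and $(a^2-x^2)^2p_x^2=P(x)$, where
\begin{align*}
R(r)&=(Er^2+\Phi)^2-\Delta\,(\mu^2r^2+K),\\
P(x)&=(a^2-x^2)(K-\mu^2x^2)-(\Phi-Ex^2)^2.
\end{align*}
Unless otherwise stated we take $\mu=1$, and partial derivatives refer to the coordinates $(E,L,K)$. Setting
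\[ \beta^2=1-E^2,\qquad Q=K-(L-aE)^2,\qquad B=K+a^2-2E\Phi, \]
we obtain
\begin{equation}\label{quartics}
R=-\beta^2r^4+2Mr^3-Br^2+2MKr-a^2Q,\qquad P=\beta^2x^4-Bx^2+a^2Q.
\end{equation}

\begin{definition}
Let $\mathcal B$ be the set of $(E,L,K)\in\R^3$ such that $0<E<1$, $Q\geq0$, and $R$ has four real roots $r_4\leq r_3<r_2\leq r_1$ with $r_2>r_+$. A stable bound orbit is a geodesic with $\mu=1$, $(E,L,K)\in\mathcal B$ and $r\in[r_2,r_1]$.
\end{definition}

The orbit is equatorial if $Q=0$, spherical if $r_1=r_2$, and polar if $L=0$.

Let us locate the roots at a point of $\mathcal B$. Since $K\geq0$, we have $R>0$ on $(r_-,r_+)$, hence $r_4\leq r_-<r_+\leq r_3$. The product of the roots is $a^2Q/\beta^2$, so $r_4\geq0$. Their sum $2M/\beta^2$ is therefore larger than $3M$, that is
\begin{equation}\label{beta}
0<\beta^2<2/3.
\end{equation}
Write $P=\beta^2(x^2-u_1)(x^2-u_2)$. We have $P(0)\geq0$, $P(a)=-a^2L^2\leq 0$ and $u_1+u_2=B/\beta^2=\sum_{i<j}r_ir_j>3a^2$. Hence $0\leq u_1\leq a^2<u_2$.

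\paraga Consider the compact curves and the meromorphic forms
\[ C_1:\ y^2=R(r),\quad \lambda_1=\frac{y\,dr}{\Delta},\qquad\qquad C_2:\ y^2=P(x),\quad\lambda_2=\frac{y\,dx}{a^2-x^2}. \]
In statements which apply to both curves, the abscissa is called $x$. Fix a point of $\mathcal B$. Let $\alpha_1$ be a lift to $C_1$ of a contour closely surrounding $[r_2,r_1]$, and $\alpha_2$ a lift to $C_2$ of a contour closely surrounding $[-a,a]$, oriented so that $\oint_{\alpha_i}dx/y>0$. The functions
\[ J_i=\frac1{2\pi}\oint_{\alpha_i}\lambda_i,\qquad i=1,2, \]
are real-analytic on a small ball $\mathcal U\subset\R^3$ around the chosen point, and they are also analytic in $\mu$ near $1$. Note that $\mathcal U$ need not be contained in $\mathcal B$. On $\mathcal B$, shrinking the contours and collecting the residues at $x=\pm a$, we find
\[ J_1=\frac1{2\pi}\oint p_r\,dr,\qquad J_2=\frac1{2\pi}\oint p_\theta\,d\theta+|L|. \]
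We take $\mathcal U$ so small that $E>0$ and (\ref{beta}) hold on it, together with
\begin{equation}\label{dK}
\partial_KJ_1=-\frac1{4\pi}\oint_{\alpha_1}\frac{dr}y<0,\qquad \partial_KJ_2=\frac1{4\pi}\oint_{\alpha_2}\frac{dx}y>0.
\end{equation}
We may also assume that on $\mathcal U$, the curve $C_1$ is singular only when $r_1=r_2$, in which case $J_1=0$, and that $C_2$ is singular only when $Q=0$, in which case $L\neq0$ and $J_2=|L|$.

Fix $T>0$ and regard $t$ as an element of $\R/T\Z$. The action variables are
\[ I=(J_1,J_2,L,-TE/2\pi). \]
Since $\partial_{\mu^2}J_i=-\frac1{4\pi}\oint_{\alpha_i}x^2dx/y$, the Jacobian of $(J_1,J_2)$ with respect to $(\mu^2,K)$ is
\[ -\frac1{16\pi^2}\left(\oint_{\alpha_1}\frac{r^2dr}y\oint_{\alpha_2}\frac{dx}y+\oint_{\alpha_1}\frac{dr}y\oint_{\alpha_2}\frac{x^2dx}y\right), \]
which is negative on $\mathcal B$. So near the value $I_0$ given by the chosen point, $H$, $E$, $L$ and $K$ are analytic functions of $I$. We write $H=h(I)$. The function $h$ is homogeneous of degree two and $h(I_0)=-1/2$, hence it has no critical point near $I_0$.

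\paraga A function $h$ without critical points is \emph{steep} on a set if there are $c,\delta,p>0$ such that, for every $I$ in this set, every non-zero linear subspace $\Lambda$ orthogonal to $\nabla h(I)$ and every $0<\xi\leq\delta$,
\[ \max_{0\leq\eta\leq\xi}\ \min_{u\in\Lambda,\,|u|=\eta}|\Pi_\Lambda\nabla h(I+u)|\geq c\,\xi^p, \]
where $\Pi_\Lambda$ is the orthogonal projection. We shall use the following criterion.

\begin{theorem}[Niederman, \cite{Nie06}]\label{nied}
Let $h$ be real-analytic and without critical points in a neighbourhood of a closed ball. If its restriction to every proper affine subspace has only isolated critical points, then $h$ is steep on the ball.
\end{theorem}

Our first result is the following.

\begin{theorem}\label{steep}
Let $0<a<M$. For every point of $\mathcal B$, the function $h$ is steep on a neighbourhood of the corresponding action $I_0\in\R^4$.
\end{theorem}

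\paraga For a compact set $\mathcal K\subset\mathcal B$, let $\mathcal T(\mathcal K)$ be the union of the stable bound orbits with $(E,L,K)\in\mathcal K$. It is a compact subset of the cotangent bundle of $\R/T\Z\times(r_+,\infty)\times S^2$. We denote by $\tau$ the time of the Hamiltonian flow, which is the proper time for geodesics of unit speed.

\begin{theorem}\label{stable}
Let $0<a<M$ and $T>0$, let $\mathcal K\subset\mathcal B$ be compact, and let $\mathcal V$ be a complex neighbourhood of $\mathcal T(\mathcal K)$. There exist $\varepsilon_0>0$, $b>0$ and a real neighbourhood $\mathcal N$ of $\mathcal T(\mathcal K)$ with the following property. If $f$ is holomorphic on $\mathcal V$, real at real points, and $|f|\leq\varepsilon\leq\varepsilon_0$, then every solution of $H+f$ starting in $\mathcal N$ is defined for $|\tau|\leq\exp(\varepsilon^{-b})$, and during this time
\[ |E(\tau)-E(0)|+|L(\tau)-L(0)|+|K(\tau)-K(0)|\leq\varepsilon^b. \]
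\end{theorem}

Stationary perturbations are covered by any choice of $T$, and the perturbed metric need not solve the Einstein equations. Near orbits which are neither equatorial nor spherical there are analytic action-angle variables, so that Theorem~\ref{steep} also makes the polynomial estimates of \cite{BMM22} available there for finitely differentiable perturbations.

The rotation of the black hole is essential. For $a=0$, take for $f$ the product of $\varepsilon$ with a horizontal component of the angular momentum: the orbital plane then turns at rate $\varepsilon$, and $L$ changes by an amount of order one in a time $\varepsilon^{-1}$.

Our method gives no explicit value for $b$. We make no claim for $a=M$, nor about uniformity as one approaches the separatrix $r_2=r_3$ or the threshold $E=1$.

\section{Analytical part}\label{ana}

This section collects what we need about periods. In section~\ref{ana2} we bound the number of relations they can satisfy along an arc, and in section~\ref{ana3} we study when a period is an algebraic function. The monodromy arguments follow the approach of Manin (\cite{Man63}) and Andr\'e (\cite{And92}).

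\subsection{Arcs and periods}\label{ana1}

\paraga An \emph{arc} is a non-constant real-analytic map $\Gamma$ from an interval to $\mathcal U$. Its Zariski closure in $\C^3$ is irreducible, of dimension $d\in\{1,2,3\}$, and does not change when the interval is shortened, which we do freely. The arc is \emph{algebraic} if $d=1$.

Along an arc we work with both curves $C_i$, or with only one of them, and the curves considered are assumed to be smooth. When there is only one, all terms relating to the other are to be omitted. Let $\Sigma_1\subset C_1$ be the set of points above $r_+,r_-,\infty$, and $\Sigma_2\subset C_2$ the set of points above $a,-a,\infty$. Set
\[ V_i=H_1(C_i\setminus\Sigma_i,\C),\qquad \bar V_i=H_1(C_i,\C). \]
The kernel $N_i$ of $V_i\to\bar V_i$ is spanned by small loops around the points of $\Sigma_i$. The image $\bar\alpha_i\in\bar V_i$ of $\alpha_i$ is non-zero, since the contour encloses exactly two branch points.

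Let $Z$ be a connected finite \'etale cover of a smooth Zariski open subset of the closure of $\Gamma$, to which we lift $\Gamma$. We choose $Z$ so that the curves are smooth over it, the branch points and $\beta$ are single-valued, $\Sigma_i$ consists of disjoint sections, and the Zariski closure $G$ of the monodromy group acting on $V_1\oplus V_2$ is connected. Let $\A=\C(Z)$. A non-zero element of $\A$ does not vanish identically on $\Gamma$. We may shrink $Z$ or pass to a further cover, and we call a function \emph{algebraic} if it belongs to $\A$ for some such choice.

A \emph{period} of $C_i$ is a function $\oint_{\alpha_i}\xi$, defined near $\Gamma$ in $Z$, where $\xi$ is a one-form on $C_i$ defined over $\A$ and holomorphic outside $\Sigma_i$. Let $\mathcal L_i$ be the $\A$-vector space spanned by $1$ and these periods, and $\mathcal L=\mathcal L_1+\mathcal L_2$. These spaces are finite-dimensional, and stable under the derivations of $\A$.

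\paraga Recall that $C_i$ is \emph{isotrivial} if its $j$-invariant is constant on $Z$. In that case its monodromy is finite, so $G$ acts trivially on $\bar V_i$. Otherwise $G$ maps onto $SL(\bar V_i)$. When $Z$ is a curve, we call \emph{place} a point of its smooth compactification. The local monodromy on $\bar V_i$ at a place has a unipotent power, and it has infinite order exactly when the $j$-invariant has a pole.

Let $S$ be the image of $G$ in $SL(\bar V_1)\times SL(\bar V_2)$. By Goursat's lemma, $S$ is trivial, one of the factors, the product, or the diagonal subgroup given by an isomorphism of local systems $\bar V_1\simeq\bar V_2$. Since $G$ acts trivially on $N_i$, the kernel of $G\to S$ is $1+U$, where
\[ U\subset\Hom(\bar V_1,N_1)\oplus\Hom(\bar V_2,N_2) \]
is an $S$-invariant subspace defined over $\Q$. By the Levi decomposition, we may regard $S$ as a subgroup of $G$.

\begin{lemma}\label{orbit}
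Let $O$ be the $G$-orbit of $v=(\alpha_1,\alpha_2)$, and $\widehat O$ its affine hull.
\begin{itemize}
\item[$(i)$] Either $O$ is open in $\widehat O$, or it is a closed hypersurface which contains no affine subspace of codimension two in $\widehat O$.
\item[$(ii)$] If $C_2$ is not isotrivial and $\bar V_1\not\simeq\bar V_2$, then $O$ is open in $\widehat O$, and it is the product of the orbits of $\alpha_1$ and $\alpha_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $S$-invariant splittings $V_i=\bar V_i\oplus N_i$ and write $v=(\bar v,n)$. Then
\[ O=S\bar v\times(n+U\bar v), \]
and the second factor is an affine space. The first is open in its affine hull, unless $S$ is diagonal and $\bar\alpha_1,\bar\alpha_2$ are independent under the identification $\bar V_1\simeq\bar V_2$. In that case it is a quadric $\{\det=c\}$ in $\C^2\times\C^2$, with $c\neq0$. This quadric contains no affine plane $p+\Pi$: otherwise $\Pi$ would be maximal isotropic for the quadratic form $\det$, with $p\in\Pi^\perp=\Pi$, and $c$ would vanish. This proves $(i)$.

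In case $(ii)$, $S$ contains the factor $SL(\bar V_2)$, so $S\bar v$ is a product. Moreover $(1,-1)\in S$ acts with opposite signs on the two spaces $\Hom(\bar V_i,N_i)$, so $U$ splits accordingly.
\end{proof}

\subsection{Relations along an arc}\label{ana2}

The cohomology of the curves $C_i\setminus\Sigma_i$ is an admissible, graded-polarizable variation of integral mixed Hodge structures on $Z$. We apply to it the Ax--Schanuel theorem of \cite{BT}, in the following form.

\begin{theorem}[Bakker--Tsimerman]\label{AS}
Consider such a variation on a smooth irreducible variety $Z$, and assume that the Zariski closure $G$ of its monodromy group is connected. The Zariski closure $\Omega$ of the graph of the period matrix is a $G$-torsor over $Z$. If an algebraic subvariety of $\Omega$ contains an analytic curve which lies in this graph and has Zariski dense projection to $Z$, then its dimension is at least $\dim G+1$.
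\end{theorem}

\begin{proposition}\label{relations}
\begin{itemize}
\item[$(i)$] If $d=2$, the elements of $\mathcal L$ which vanish on $\Gamma$ form a space of dimension at most one over $\A$.
\item[$(ii)$] In the situation of Lemma~\ref{orbit}$(ii)$, we have $\mathcal L/\A=\mathcal L_1/\A\oplus\mathcal L_2/\A$, and the restrictions to $\Gamma$ of the elements of $\mathcal L$ have transcendence degree at least $\dim(\mathcal L/\A)-(d-1)$ over $\A$.
\end{itemize}
\end{proposition}

\begin{proof}
Keeping only the periods along $v$ maps $\Omega$ onto a bundle over $Z$ with fibre $O$, and all the fibres of this map have the same dimension. As the graph is Zariski dense in $\Omega$, the space $\mathcal L$ is identified with the space of affine functions on the generic fibre of this bundle.

By Theorem~\ref{AS}, the Zariski closure of the lift of $\Gamma$ to $\Omega$ has codimension at most $d-1$. Hence the same holds for its lift to the bundle. The latter closure dominates $Z$, so its generic fibre has codimension at most $d-1$ in $O$. Together with Lemma~\ref{orbit}$(ii)$, this gives $(ii)$.

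For $(i)$, two independent elements vanishing on $\Gamma$ would be independent modulo $\A$. They would define an affine subspace of codimension two in $\widehat O$. By Lemma~\ref{orbit}$(i)$ it meets $O$ in codimension at least two, which is a contradiction.
\end{proof}

\begin{corollary}\label{double}
Assume $d\leq2$. If $F\in\mathcal L$ and its differential on $Z$ both vanish along $\Gamma$, then $F=0$.
\end{corollary}

\begin{proof}
For $d=1$ this is the identity theorem. Let $d=2$ and $F\neq0$, and take local coordinates $z_1,z_2\in\A$. By Proposition~\ref{relations}$(i)$, $\partial F/\partial z_j=c_jF$ with $c_j\in\A$. Now $F$ vanishes at a point of $\Gamma$ where the $c_j$ are regular, so $F=0$ by uniqueness for linear differential equations.
\end{proof}

\subsection{Algebraic periods}\label{ana3}

\paraga Let $D$ be a divisor of degree zero supported in $\Sigma_i$. A \emph{logarithm} of $D$ is the integral of $dx/y$ over a chain with boundary $D$. We shall use a classical form of Manin's theorem: on a non-isotrivial elliptic scheme, a section which has a single-valued logarithm is zero (see \cite{Man63} and \cite[\S3.1]{CNZ}; a base of higher dimension is handled by restriction to curves).

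\begin{definition}
The divisor $D$ is rigid if its class in the Jacobian of $C_i$ is torsion, or if $C_i$ is isotrivial and this class is constant on $Z$.
\end{definition}

Rigid divisors form a group, and $D$ is rigid as soon as a non-zero multiple of it is.

\begin{lemma}\label{residue}
Assume that $\oint_{\alpha_1}\xi_1+\oint_{\alpha_2}\xi_2$ is algebraic. Let $\psi:\A\to\Q$ be a $\Q$-linear form which takes integer values on the residues of $\xi_i$ and vanishes on the residues of the other form. Then $D=\sum_{p\in\Sigma_i}\psi(\res_p\xi_i)\,p$ is rigid.
\end{lemma}

\begin{proof}
The sum of periods is invariant under $G$. Hence for every rational $u\in U$, the integral of $(\xi_1,\xi_2)$ over $u\bar v$ vanishes. This cycle is a rational combination of small loops, so we get a rational relation between residues. Let $c$ be a chain on $C_i$ with boundary $D$. Applying $\psi$ to the relation shows that the intersection number of $c$ with $u\bar\alpha_i$ is zero. Now $G$ acts on $H_1(C_i,\Sigma_i)$, which is dual to $V_i$ by intersection, and $gc-c\in\bar V_i$ for all $g\in G$. We have thus shown that
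\begin{equation}\label{inter}
(gc-c)\cdot\bar\alpha_i=0,\qquad g\in1+U.
\end{equation}

Assume that $C_i$ is not isotrivial. The vectors $gc-c$, for $g\in1+U$, form a $G$-invariant subspace of $\bar V_i$. It is proper by (\ref{inter}), hence zero. So $G$ acts on $\bar V_i\oplus\C c$ through the semisimple group $S$, and fixes a vector in $c+\bar V_i$, which can be taken rational. A multiple of $D$ then has a single-valued logarithm, so $D$ is torsion.

Assume that $C_i$ is isotrivial. Then $g\mapsto gc-c$ is a homomorphism from $G$ to $\bar V_i$. It vanishes on $S$, so (\ref{inter}) holds for all $g\in G$. The class of $D$ is a morphism from $Z$ to a fixed elliptic curve, and we have shown that it is not surjective on the first rational homology groups. It is therefore constant.
\end{proof}

\begin{lemma}\label{second}
Assume that $C_i$ is not isotrivial. Let $\xi$ be odd under $y\mapsto-y$, with at most simple poles at finite points and at most double poles at infinity. If $\oint_{\alpha_i}\xi$ is algebraic, then $\xi$ has no double pole. If moreover it has no residue, then $\xi=0$.
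\end{lemma}

\begin{proof}
Expand the residues of $\xi$ in a basis of their span over $\Q$. By Lemma~\ref{residue}, the divisors which appear as coefficients are torsion. They are also odd, so there is an odd form $\eta=\sum c_j\,dg_j/g_j$, with $c_j\in\A$, which has the same residues as $\xi$. We take $\eta=0$ if there are none.

The form $\xi-\eta$ has no residue, and its period along $\alpha_i$ is algebraic. Its periods therefore vanish on the cycles $g\bar\alpha_i-\bar\alpha_i$, which span $\bar V_i$. So it is the differential of a function having at most simple poles at the two points at infinity. Such a function is a combination of $1$ and $x$, hence even. As $\xi-\eta$ is odd, we get $\xi=\eta$.
\end{proof}

\paraga The forms $\lambda_i$ are odd and have double poles at infinity, because $\beta\neq0$. To write their residues, set
\[ W_\pm=Er_\pm^2+\Phi,\qquad \nu=M(2E^2-1)/\beta. \]
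Note that $R(r_\pm)=W_\pm^2$, and that $W_+\neq W_-$ on $\mathcal U$. On $C_1$, let $D_\pm=(r_\pm,W_\pm)-(r_\pm,-W_\pm)$, and let $D_\infty$ be the difference of the two points at infinity, in a suitable order. On $C_2$, let $D_{\pm a}=(\pm a,iaL)-(\pm a,-iaL)$. The residue divisors are
\begin{equation}\label{res}
\Res\lambda_1=\frac{W_+D_+-W_-D_-}{r_+-r_-}+i\nu D_\infty,\qquad \Res\lambda_2=\frac{iL}2(D_{-a}-D_a).
\end{equation}
The involution $(x,y)\mapsto(-x,-y)$ of $C_2$ has no fixed point, so it is a translation. It sends $D_a$ to $-D_{-a}$, hence $D_{-a}-D_a$ is linearly equivalent to $-2D_a$.

The useful feature of (\ref{res}) is that along $\Gamma$, the residues at the horizons are real while all the others are imaginary.

\begin{definition}
An arc satisfies the horizon condition if one of the following holds:
\begin{itemize}
\item[$(a)$] $W_+$ and $W_-$ are linearly independent over $\Q$, and both $D_+$ and $D_-$ are rigid;
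\item[$(b)$] $W_\pm=m_\pm W$ with $m_\pm\in\Z$ and $W\in\A$, and $m_+D_+-m_-D_-$ is rigid.
\end{itemize}
\end{definition}

Taking in Lemma~\ref{residue} forms $\psi$ which vanish on the functions that are imaginary on $\Gamma$, we obtain the following.

\begin{corollary}\label{horizon}
Let $k\in\A$ be real on $\Gamma$, possibly zero. If $J_1+kJ_2$ is algebraic, then the horizon condition holds.
\end{corollary}

\section{Geometric part}\label{geo}

In section~\ref{geo1} we follow algebraic arcs to infinity, using the local estimates of appendix~\ref{tech}. In section~\ref{geo2} we introduce the ``degenerate'' arcs which would witness a failure of steepness, and we show that there are none. The theorems are deduced in section~\ref{geo3}.

\subsection{Algebraic arcs}\label{geo1}

\paraga The following lemma says that the horizon condition leads to the weak field limit.

\begin{lemma}\label{weak}
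Let $\Gamma$ be an algebraic arc on which $C_1$ is smooth and the horizon condition holds. If $E$ is not constant, assume also that $D_\infty$ is rigid. Then there is a place at which
\begin{equation}\label{limit}
\Phi\to\infty,\qquad K/\Phi^2\to\kappa\in\C\setminus\{0\},\qquad \beta^2\to\beta_0^2\in[0,2/3).
\end{equation}
The $j$-invariant of $C_1$ has a pole at this place. In particular $C_1$ is not isotrivial.
\end{lemma}

\begin{proof}
If $E$ is constant, choose a pole of $\Phi$ or of $K$. Otherwise, choose a place where $E=1$. The assertion on $\beta^2$ then follows from (\ref{beta}). We exclude three possibilities.

Suppose first that $\Phi$ and $K$ are bounded. Then $E$ is not constant and $\beta\to0$. In the coordinate $w=1/r$, the quartic $w^4R(1/w)=-\beta^2+2Mw+\cdots$ converges to a polynomial with a simple root at $0$. Since $\beta\not\equiv0$, Lemma~\ref{small} shows that $D_\infty$ is not rigid, contrary to the assumption.

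Suppose next that $K/(1+|\Phi|^2)\to\infty$. Then $R/K\to-\Delta$, which has simple roots at $r_\pm$. By Lemma~\ref{small}$(iii)$, the divisors $D_\pm$ have small logarithms
\[ z_\pm=\mp\frac{4W_\pm}{K(r_+-r_-)}\,(1+o(1)). \]
In case $(a)$ of the horizon condition we have $z_+\not\equiv0$. In case $(b)$,
\[ m_+z_+-m_-z_-=-\frac{4(m_+^2+m_-^2)W}{K(r_+-r_-)}\,(1+o(1))\not\equiv0. \]
Both contradict Lemma~\ref{small}$(i)$.

Therefore $\Phi\to\infty$ and $K/\Phi^2$ has a finite limit $\kappa$, so that $R/\Phi^2\to1-\kappa\Delta$. The ratio $W_+/W_-$ tends to $1$ without being identically $1$. We are thus in case $(a)$, and $D_+-D_-$ is rigid.

Suppose finally that $\kappa=0$. The branch $y\sim\Phi$ over $[r_-,r_+]$ joins $(r_-,W_-)$ to $(r_+,W_+)$. So $D_+-D_-$ has a logarithm equivalent to $2(r_+-r_-)/\Phi$. It is non-zero, and it is small by Lemma~\ref{small}$(ii)$, which is again a contradiction.

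Hence $\kappa\neq0$, and $1-\kappa\Delta$ has degree two. So two roots of $R$ remain bounded while the two others tend to infinity. Their cross-ratio degenerates, and the $j$-invariant has a pole.
\end{proof}

\paraga We now apply this to the actions, first to each of them separately.

\begin{proposition}\label{single}
Let $\Gamma$ be an algebraic arc.
\begin{itemize}
\item[$(i)$] If $C_1$ is smooth along $\Gamma$, then $J_1$ is not algebraic.
\item[$(ii)$] If $C_2$ is smooth along $\Gamma$ and $J_2$ is algebraic, then $E$ is not constant and $C_1$ is not identically singular along $\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $J_1$ is algebraic. By Lemma~\ref{second}, $C_1$ is isotrivial. The horizon condition holds by Corollary~\ref{horizon}. If $E$ is not constant, then $\nu\not\equiv0$, and Lemma~\ref{residue}, applied with a form $\psi$ vanishing on real functions, shows that $D_\infty$ is rigid. This contradicts Lemma~\ref{weak}.

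Suppose that $J_2$ is algebraic. By Lemma~\ref{second}, $C_2$ is isotrivial, so $u_2/u_1$ is constant. We claim that $u_1$ is constant. If $L\equiv0$, then $u_1=a^2$. Otherwise $D_a$ is rigid by Lemma~\ref{residue}. The abscissa $x/\sqrt{u_1}$ identifies $C_2$ with a fixed curve, on which the class of $D_a$ determines $a/\sqrt{u_1}$ up to finitely many choices. The claim follows.

From $a^2Q=\beta^2u_1u_2$ and $a^2L^2=-P(a)$, we now get $Q=q\beta^2$ and $L=c\beta$, for some constants $q$ and $c$. Thus $\Gamma$ is parametrized by a piece of the circle $E^2+\beta^2=1$, and $E$ is not constant. At $(E,\beta)=(1,0)$ we have $R=2Mr(r^2+a^2)$, whose four roots $0,\pm ia,\infty$ are distinct. So the discriminant of $R$ does not vanish identically on $\Gamma$.
\end{proof}

\begin{proposition}\label{surface}
Let $\Gamma$ be an arc with $d=2$ along which both curves are smooth. Then $J_2$ is not algebraic on $Z$. Neither is $J_1+kJ_2$, for any $k\in\A$ which is real at the real points of $Z$ near $\Gamma$.
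\end{proposition}

\begin{proof}
Near a general point of $\Gamma$, the real points of $Z$ form a smooth piece of real algebraic surface in $\mathcal U$. An algebraic function remains algebraic on any algebraic arc in this piece. There is such an arc with $E$ constant, so the first assertion follows from Proposition~\ref{single}$(ii)$.

Suppose that $J_1+kJ_2$ is algebraic. Then the horizon condition holds on all these arcs. If $L/E$ is constant on $Z$, the surface is a plane, and it contains an arc on which $E$ and $L$ are constant. This contradicts Lemma~\ref{weak}.

Otherwise, we can choose an arc on which $\Phi=cE$, where the constant $c$ is such that $W_+/W_-=(r_+^2+c)/(r_-^2+c)$ is irrational. On this arc $D_+$ and $D_-$ are rigid, and
\[ R=E^2(r^2+c)^2-\Delta\,(r^2+K). \]
The functions $1/E^2$ and $K/E^2$ are not both constant, so there is a place where at least one of them has a pole. Let $\chi=K$ if $K$ has a pole there, and $\chi=1$ otherwise. Then $E^2/\chi\to0$, and
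\[ R/\chi\to-\Delta\,(c_1r^2+c_2),\qquad(c_1,c_2)\neq(0,0). \]
Since $r_+^2\neq r_-^2$, one of $r_\pm$ is a simple root of the limit. By Lemma~\ref{small}, the corresponding divisor is not rigid, a contradiction.
\end{proof}

\paraga The last proposition deals with arcs along which the radial and polar frequencies have a constant ratio.

\begin{proposition}\label{locked}
Let $\Gamma$ be an algebraic arc along which both curves are smooth, let $k\in\R\setminus\{0\}$ and $J=J_1+kJ_2$. The following conditions cannot all hold on $\Gamma$:
\begin{itemize}
\item[$(i)$] $J$ is algebraic;
\item[$(ii)$] $\partial_KJ=0$;
\item[$(iii)$] either $1,E,L$ are linearly dependent over $\R$, or $\partial_EJ$ is constant.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that they do. The horizon condition holds by $(i)$. Let us check that $D_\infty$ is rigid when $E$ is not constant. If $L$ is an affine function of $E$, then $\nu$ is not a real multiple of $L$. We apply Lemma~\ref{residue} to $J$, with $\psi(i\nu)=1$ and $\psi$ vanishing on real functions and on $i\R L$. If instead $\partial_EJ$ is constant, we apply the lemma to the forms $\partial_E\lambda_1$ and $k\,\partial_E\lambda_2$. By (\ref{res}) the second has no residue, and the imaginary residues of the first are given by $i\nu'(E)D_\infty$, with $\nu'\not\equiv0$. In both cases $D_\infty$ is rigid.

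Consider the place given by Lemma~\ref{weak}, and near it the cycles $\delta_1,\delta_2$ of Lemma~\ref{precession}. Let $g$ be a power of the local monodromy which is unipotent on $\bar V_1\oplus\bar V_2$ and fixes both $\delta_i$. Then $g-1$ maps $\bar V_i$ into $\C\delta_i$, and it is non-zero on $\bar V_1$. By $(ii)$ and (\ref{dK}),
\[ \oint_{\alpha_1}\frac{dr}y=k\oint_{\alpha_2}\frac{dx}y, \]
and this identity persists under analytic continuation on $Z$. Since $C_1$ is not isotrivial, we can continue it to a neighbourhood of the place in such a way that $g\bar\alpha_1\neq\bar\alpha_1$. Applying $g-1$, we get
\[ n_1\oint_{\delta_1}\frac{dr}y=k\,n_2\oint_{\delta_2}\frac{dx}y,\qquad n_1,n_2\in\Q,\quad n_1\neq0. \]
So the ratio of these two periods is constant. This contradicts Lemma~\ref{precession}, because $\beta_0^2<2/3<4/5$.
\end{proof}

\subsection{Degenerate arcs}\label{geo2}

\begin{definition}
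An arc $\Gamma$ is degenerate if for every value $s$ of its parameter there is a function
\[ F_s=k_1J_1+k_2J_2+k_3L+k_4E+1,\qquad k_j=k_j(s)\in\R, \]
which vanishes on the whole of $\Gamma$, and whose differential on $\mathcal U$ vanishes at $\Gamma(s)$.
\end{definition}

Here necessarily $k_1k_2\neq0$. Otherwise (\ref{dK}) would give $k_1=k_2=0$, then $k_3=k_4=0$ and $F_s=1$.

\begin{proposition}\label{none}
There is no degenerate arc in $\mathcal U$.
\end{proposition}

For Zariski dense arcs we need one more lemma.

\begin{lemma}\label{dense}
If $d=3$, the assumptions of Lemma~\ref{orbit}$(ii)$ hold, $J_1$ is not algebraic, and $J_2,\partial_KJ_2,\partial_LJ_2$ are linearly independent in $\mathcal L_2/\A$.
\end{lemma}

\begin{proof}
At a general point of the surface $Q=0$, the quartic $P$ has exactly one double root. The roots of $R$ are distinct there, since this is so at $(E,L,K)=(1,0,a^2)$. Along a general line through this point, the local monodromy thus has infinite order on $\bar V_2$ and finite order on $\bar V_1$. This proves the first assertion, and the second follows from Proposition~\ref{single}$(i)$.

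Suppose that $c_0\lambda_2+c_1\partial_K\lambda_2+c_2\partial_L\lambda_2$, with $c_j\in\A$, has an algebraic period. Only the first form has double poles, so $c_0=0$ by Lemma~\ref{second}. If $c_2\neq0$, then $D_a$ is torsion by (\ref{res}) and Lemma~\ref{residue}. But along a general line on which $E$ and $K$ are constant, as $L\to0$,
\[ P\to(a^2-x^2)(K-a^2E^2-\beta^2x^2), \]
which has a simple root at $a$. This contradicts Lemma~\ref{small}. So $c_2=0$, and then $c_1=0$ by Lemma~\ref{second}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{none}]
Let $\Gamma$ be degenerate. The letter $\ell$ will denote real affine functions of $(E,L)$. Such a function vanishes on $Z$ if it vanishes on $\Gamma$. After shortening $\Gamma$, each $C_i$ is either smooth or singular all along it. We distinguish four cases.

\medskip\noindent\emph{Case 1: both curves are smooth, and $k=k_2/k_1$ does not depend on $s$.} Then $F_s/k_1=J_1+kJ_2-\ell_s$, and all the $\ell_s$ coincide on $Z$. Let $F$ be one of these functions. Along $\Gamma$, the function $F$, its differential on $Z$, and $\partial_KF$ vanish. If $1,E,L$ are linearly independent on $\Gamma$, then the $\ell_s$ coincide on $\mathcal U$, so $\partial_EF$ and $\partial_LF$ vanish along $\Gamma$ as well.

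For $d=1$ this contradicts Proposition~\ref{locked}. For $d=2$, Corollary~\ref{double} gives $F=0$ on $Z$, which contradicts Proposition~\ref{surface}.

For $d=3$, by Lemma~\ref{dense} we can form a basis of $\mathcal L/\A$ from a basis of $\mathcal L_1/\A$ containing $J_1$ and a basis of $\mathcal L_2/\A$ containing $J_2,\partial_KJ_2,\partial_LJ_2$. Along $\Gamma$, the relations $F=\partial_KF=\partial_LF=0$ express these last three elements in terms of the others. The transcendence degree is then at most $\dim(\mathcal L/\A)-3$, which contradicts Proposition~\ref{relations}$(ii)$.

\medskip\noindent\emph{Case 2: both curves are smooth, and $k_2/k_1$ depends on $s$.} Combining two of the $F_s$, we find that functions $f_1=J_1-\ell_1$ and $f_2=J_2-\ell_2$ vanish on $\Gamma$.

For $d=1$ this contradicts Proposition~\ref{single}$(i)$. For $d=2$, we have $f_2\neq0$ on $Z$ by Proposition~\ref{surface}. By Proposition~\ref{relations}$(i)$, $f_1+kf_2=0$ on $Z$ for some $k\in\A$, and $k=-f_1/f_2$ is real at real points. Then $J_1+kJ_2$ is algebraic, which contradicts Proposition~\ref{surface}.

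For $d=3$, we have $F_s=k_1f_1+k_2f_2$ on $\mathcal U$. Hence $df_1$ and $df_2$ are proportional along $\Gamma$, and there
\[ \partial_KJ_1\;\partial_Lf_2=\partial_KJ_2\;\partial_Lf_1. \]
Recall that $\partial_KJ_1\neq0$. Along $\Gamma$, the three elements $J_1$, $J_2$ and $\partial_LJ_2$ of the basis chosen in Case 1 are thus rational functions over $\A$ of the others. This again contradicts Proposition~\ref{relations}$(ii)$.

\medskip\noindent\emph{Case 3: exactly one curve $C_i$ is smooth.} Then $d\leq2$, and on $Z$ the other action is equal to $0$ or to $\pm L$. So on $Z$, every $F_s$ is a non-zero multiple of one and the same function $J_i-\ell$. By Corollary~\ref{double}, applied with the curve $C_i$ alone, $J_i=\ell$ on $Z$. Restricting to an algebraic arc in $Z$, along which the other curve is still singular, we contradict Proposition~\ref{single}.

\medskip\noindent\emph{Case 4: both curves are singular.} Then $\Gamma$ is a family of circular equatorial geodesics, with $K=(L-aE)^2$. Since $J_1=0$ and $J_2=\pm L$, and since $F_s$ has constant term $1$, the point $(E,L)$ moves along a straight line. On a circular geodesic of radius $r$ we have $\partial_rH=0$, so differentiating $H=-1/2$ along the family gives $dE=\omega\,dL$, where
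\[ \omega=\frac{d\varphi}{dt}=\frac{\pm M^{1/2}}{r^{3/2}\pm aM^{1/2}} \]
(see \cite{BPT72}). Hence $\omega$ is constant, and so is $r$. But $r$ and $\omega$ determine the unit velocity up to sign, hence they determine $E$ and $L$. So $\Gamma$ is constant, which is absurd.
\end{proof}

\subsection{Proof of Theorem~\ref{steep} and Theorem~\ref{stable}}\label{geo3}

\begin{proof}[Proof of Theorem~\ref{steep}]
Suppose that, in a small ball around $I_0$, the restriction of $h$ to some affine subspace has a non-isolated critical point. The critical set is real-analytic, so it contains a non-constant analytic curve $I(s)$, along which $h$ is constant. By homogeneity, after a dilation close to the identity, we may assume that $h(I(s))=-1/2$.

The actions, viewed as functions on $\mathcal U$, parametrize the level set $h=-1/2$ near $I_0$. So $I(s)$ corresponds to an arc $\Gamma$ in $\mathcal U$. Consider on $\mathcal U$ the function
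\[ F_s=\nabla h(I(s))\cdot(I-I(s)). \]
It vanishes on $\Gamma$, because $\nabla h(I(s))$ is orthogonal to an affine subspace containing the whole curve. Its differential vanishes at $\Gamma(s)$, because $h$ is constant on $\mathcal U$. By Euler's identity its constant term is $-2h(I(s))=1$. So $\Gamma$ is degenerate, which contradicts Proposition~\ref{none}. We conclude by Theorem~\ref{nied}.
\end{proof}

Action-angle variables are singular at equatorial and spherical orbits. Near an elliptic equilibrium, the analogous difficulty was overcome in \cite{BFN} by composing periodic averagings. Here we use a standard device from symplectic reduction, which adds auxiliary action-angle variables. It brings us back to Nekhoroshev's theorem in its original form, where the perturbation may depend on additional canonical variables (\cite[\S4.4]{Nek77}, \cite{Nek79}).

\begin{theorem}[Nekhoroshev]\label{nek}
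Let $h$ be real-analytic and steep on a neighbourhood of the ball $|Y-I_0|\leq3\delta$ of $\R^n$, and let $\mathcal D\subset\R^{2m}$ be compact. Fix a complex neighbourhood of the product of this ball, $\T^n$ and $\mathcal D$. There exist $\varepsilon_0,b>0$ such that, if $\hat f$ is real at real points, holomorphic and bounded by $\varepsilon\leq\varepsilon_0$ on this neighbourhood, then every solution of $h(Y)+\hat f(Y,\vartheta,w)$ with $|Y(0)-I_0|\leq\delta$ satisfies
\[ |Y(\tau)-Y(0)|\leq\varepsilon^b,\qquad|\tau|\leq\exp(\varepsilon^{-b}), \]
as long as $w(\tau)$ remains in $\mathcal D$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{stable}]
By compactness it is enough to treat the case where $\mathcal K$ is a point. Let $\mathcal T=\mathcal T(\mathcal K)$. Near $\mathcal T$, the components of $I$ are analytic functions of $H,E,L,K$, hence commuting analytic functions on the phase space. The sets $\{|I-I_0|\leq\delta\}$ form a basis of compact neighbourhoods of $\mathcal T$.

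On the dense subset where $L\neq0$, $Q>0$ and $r_1>r_2$, the level sets of $I$ are products of four circles, and the components of $I$ are integer combinations of their action integrals. By the Liouville--Arnold theorem their flows are $2\pi$-periodic there, hence everywhere. So $I$ generates an analytic action $\Psi_\vartheta$, $\vartheta\in\T^4$, near $\mathcal T$.

Next, a neighbourhood of $\mathcal T$ is analytically symplectomorphic to a bounded open subset of $\R^8$. If $L\neq0$, then $\mathcal T$ avoids the axis and we use the Boyer--Lindquist coordinates and their momenta. If $L=0$, the projection of $\mathcal T$ to $T^*S^2$ is a level set of $L$ and $K$, with $E$ and $\mu$ frozen. On it $p_\theta^2=\beta^2(u_2-x^2)>0$, so it is a regular Liouville torus, and we use its action-angle variables on the factor $T^*S^2$. In both cases, each pair made of an angle and its momentum is then sent to a plane annulus by symplectic polar coordinates.

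Choose $\delta$ so small that all of this, as well as Theorem~\ref{steep}, holds for $|I-I_0|\leq4\delta$, and that this set lies in $\mathcal V$. Let $\mathcal D=\{|I-I_0|\leq2\delta\}$, and consider
\[ \widehat H(Y,\vartheta,w)=h(Y)+f(\Psi_\vartheta w). \]
By compactness, the second term is holomorphic and bounded by $\varepsilon$ on a complex neighbourhood of $\T^4\times\mathcal D$ which does not depend on $f$. Along solutions of $\widehat H$,
\[ \frac{d}{d\tau}I_j(w)=\{I_j,f\circ\Psi_\vartheta\}(w)=-\partial_{\vartheta_j}f(\Psi_\vartheta w)=\frac{dY_j}{d\tau}. \]
Given $z_0$ with $|I(z_0)-I_0|\leq\delta$, take the solution starting at $(I(z_0),0,z_0)$. Then $Y=I(w)$ at all times. Since $d\vartheta/d\tau=\nabla h(Y)$ and $\Psi_\vartheta$ is symplectic, the curve $z=\Psi_\vartheta w$ is the solution of $h(I)+f=H+f$ starting at $z_0$, and $I(z)=Y$.

We now apply Theorem~\ref{nek}. If $\varepsilon^b<\delta$, the equality $Y=I(w)$ prevents $w$ from reaching the boundary of $\mathcal D$. Hence $|I(z(\tau))-I(z_0)|\leq\varepsilon^b$ for $|\tau|\leq\exp(\varepsilon^{-b})$. As $E$, $L$ and $K$ are analytic functions of $I$, the theorem follows after decreasing $b$ and $\varepsilon_0$.
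\end{proof}

\appendix

\section{Technical estimates}\label{tech}

Here $Z$ is a curve, and all limits are taken at a fixed place.

\paraga Let $y^2=q(x)$ be one of our curves, and let $\varpi$ be the smallest modulus of a non-zero period of $dx/y$. A logarithm $z$ of a divisor is called \emph{small} if $z=o(\varpi)$.

\begin{lemma}\label{small}
\begin{itemize}
\item[$(i)$] A small logarithm of a rigid divisor is identically zero.
\item[$(ii)$] Assume that $q/\chi$ converges to a polynomial $q_0$, for some $\chi\in\A$. Then $|\chi|^{1/2}\varpi$ is bounded away from zero, and it tends to infinity if $q_0$ is constant.
\item[$(iii)$] Assume moreover that $q_0$ has a simple root at $c\in\C$, and let $y_c^2=q(c)$. Then $(c,y_c)-(c,-y_c)$ has a small logarithm
\[ z=\frac{4y_c}{q'(c)}\,(1+o(1)). \]
In particular, this divisor is not rigid unless $y_c\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
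If the divisor is torsion, a fixed multiple of $z$ is a period. If the curve is isotrivial and the class is constant, then $|z|/\varpi$ is constant. This gives $(i)$.

The periods of $dx/\sqrt{q/\chi}$ form the lattice whose Weierstrass invariants $g_2,g_3$ are the classical invariants of the quartic $q/\chi$. These are polynomials in its coefficients, and they vanish when the quartic is a constant. For any lattice, the product of $\max(|g_2|^{1/4},|g_3|^{1/6})$ with the length of a shortest vector is bounded below by a positive constant, since $g_2$ and $g_3$ have no common zero on the modular fundamental domain, cusp included. This gives $(ii)$.

For $(iii)$, use $y$ as a coordinate near the branch point which tends to $c$. Then $dx/y=2\,dy/q'(x)$, and $q'(x)\sim q'(c)$ along the segment from $-y_c$ to $y_c$. This gives the formula. Since $y_c=o(|\chi|^{1/2})$ and $q'(c)\sim\chi\,q_0'(c)$, we get $z=o(|\chi|^{-1/2})$, which is small by $(ii)$.
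\end{proof}

\paraga The coefficient in the last lemma is the one which appears in the weak field expansion of the periastron advance (see \cite{DS88}). We need it for complex parameters.

\begin{lemma}\label{precession}
Assume (\ref{limit}), and fix a large $\rho>0$. Near the place, the circle of radius $\rho$ lifts to a cycle $\delta_i$ on $C_i$ which is non-zero in $\bar V_i$ and invariant up to sign under the local monodromy. Moreover
\[ \oint_{\delta_1}\frac{dr}y\bigg/\oint_{\delta_2}\frac{dx}y=\pm\left(1+\frac{3M^2}K\Big(1-\frac54\beta_0^2\Big)+o(K^{-1})\right). \]
\end{lemma}

\begin{proof}
We have $K\to\infty$, $B\sim K$ and $Q=O(K)$. By (\ref{quartics}),
\[ R=-Br^2(1+e_2+e_1+e_{-1}+e_{-2}), \]
where
\[ e_2=\frac{\beta^2r^2}B,\qquad e_1=-\frac{2Mr}B,\qquad e_{-1}=-\frac{2MK}{Br},\qquad e_{-2}=\frac{a^2Q}{Br^2}. \]
On the circle $|r|=\rho$, we have $|e_{-1}|+|e_{-2}|\leq1/2$, while $e_1$ and $e_2$ are $O(K^{-1})$. So the circle encloses exactly two roots, which gives the first assertion for $C_1$. The period is $\pm2\pi B^{-1/2}$ times the mean over the circle of $(1+\sum e_j)^{-1/2}$. Expanding to first order in $e_1,e_2$ and keeping the terms of degree zero in $r$, we find that this mean is
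\[ 1+\frac34e_2e_{-2}+\frac34e_1e_{-1}-\frac{15}{16}e_2e_{-1}^2+O(K^{-2}). \]
The same computation applies to
\[ P=-Bx^2\Big(1-\frac{\beta^2x^2}B-\frac{a^2Q}{Bx^2}\Big), \]
and gives the mean $1+\frac34e_2e_{-2}+O(K^{-2})$. The ratio of the two means is
\[ 1+\frac{3M^2K}{B^2}-\frac{15M^2\beta^2K^2}{4B^3}+O(K^{-2}), \]
and the lemma follows.
\end{proof}

\end{document}
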